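# Scalable logic operations with localized vibrations in a micromechanical cantilever array

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a driven one-dimensional cantilever array of sufficiently high quality factor can execute any logic circuit, with bits stored as the presence or absence of driver-locked localized vibrations. The only control is a slow, data-independent change of the onsite harmonic spring constants. The proof treats the full equations of motion and allows couplings of any strength. Its tolerances do not depend on the length of the array or the number of operations, and no operation is timed against a transient. Signals can be duplicated and crossed, and six periodic control signals run a universal cellular automaton.

## 1. Introduction

A uniformly driven nonlinear array can sustain a large vibration on a few of its elements. Such an intrinsic localized mode (ILM) is locked to the driver [2], and in cantilever arrays it can be manipulated with optically induced impurities of either sign [3].

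Sato, Fujita and Sievers [1] used simulations to obtain inverter, NOR and OR operations, duplication and swapping from a time-dependent stiffness pattern. A phase plane analysis followed [4]. Their inverter and NOR depend on the phase of a transient amplitude modulation, so that removing the disturbance half a modulation period early reverses the answer. The operations were shown one at a time, and their use in a large one-dimensional array was left open.

Resonator logic has since advanced in other settings. Jin et al. [5] found that switching transients can spoil cascaded Duffing gates, and simulated a working half adder assuming one-way couplings. Serra-Garcia [6] simulated a processor in a purpose-built mass-spring network. Programmable optomechanical gates have been measured [7]. Gates for period-doubled states [8] and automata in bistable cavity lattices [9] have been proposed. Li and Marandi [10] proved Turing completeness for a discrete-time resonator model with time-dependent, all-to-all dissipative couplings and amplitudes of unbounded precision. They raise the question of conservative, static, nearest-neighbor couplings. None of these works guarantees arbitrarily long computations in a perturbed mechanical chain.

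This report proves such a guarantee for the equation of Ref. [1], with the same kind of control and a fixed uniform driver. The springs may have any strength, including $k_{4I}\gg k_{4O}$. The quality factor must exceed a threshold that does not depend on the size of the computation. Three known ideas are used: weakly coupled nonlinear cells [11], amplification at a fold [12], and coupling through a detuned intermediate resonator [13].

The next section describes the disturbance and states the main theorem. Section 3 establishes the gates for an envelope equation, and Section 4 builds circuits from them. Section 5 completes the proof by showing that the array obeys the envelope equation for all time. A discussion and a summary follow.

## 2. Inversion

The equation for cantilever $l=1,\dots,N$ is

$$
\begin{aligned}
&m_l\ddot x_l+\frac{m_l}{\tau}\dot x_l+\big(k_{2Ol}+\delta k_l(t)\big)x_l+k_{4O}x_l^3+\sum_{j=1}^{R}k_{2I}^{(j)}(2x_l-x_{l+j}-x_{l-j})\\
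&\qquad+k_{4I}\big[(x_l-x_{l+1})^3+(x_l-x_{l-1})^3\big]=m_l\alpha\big(\cos\omega_dt+\nu_l(t)\big),
\end{aligned}\tag{1}
$$

with $x_l=0$ outside the array. Here $\delta k_l$ is the control and $\nu_l$ is an unknown force error. The assumptions are:

- $m_l>0$ and $k_{2Ol}$ repeat with period two, and $k_{2I}^{(R)}\ne0$;
- $k_{4O},k_{4I}\ge0$, and they are not both zero;
- the linear frequencies of the infinite pure lattice lie in $[\omega_b,\omega_m]$, where $0<\omega_b\le\omega_m<\omega_d$.

Take units with $\omega_d=1$. Put $\varepsilon=1/(2\tau)$, so that the quality factor is $Q=1/(2\varepsilon)$. With $q_l=(m_l/\varepsilon)^{1/2}x_l$ and $\alpha=a\varepsilon^{3/2}$, Eq. (1) becomes

$$
\ddot q+2\varepsilon\dot q+(A+\varepsilon V(t))q+\varepsilon G(q)=\varepsilon F(\cos t+\nu).\tag{2}
$$

Here $F_l=am_l^{1/2}$ multiplies componentwise, and $G$ is the gradient of the mass-weighted quartic potential. The disturbance has been split into a static part, included in $A$, and a slow diagonal part $\varepsilon V$.

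**The static part.** Let $A_0$ be the mass-weighted harmonic matrix of the infinite pure lattice, and let $e_l$ be the unit vector at site $l$. The vector $g=(1-A_0)^{-1}e_0$ is even and decays exponentially. An impurity of strength $d=1/g(0)>0$ at site 0 has the mode $\phi=\pm g/|g|$, exactly at the driver frequency.

The overlap $\sum_l m_l^{1/2}g(l)$ is the value at site 0 of the nonzero, two-periodic sequence $(1-A_0)^{-1}m^{1/2}$. The sublattice of site 0 and the sign of $\phi$ can therefore be chosen so that $\sum_lm_l^{1/2}\phi(l)>0$. Set
$$\beta=\phi\cdot G(\phi)>0,\qquad c=\big(8/(3\beta)\big)^{1/2},$$
and fix $a$ by $\phi\cdot F=5c$.

The matrix $A$ is $A_0$, restricted to the array, plus a comb of these impurities at sites $l_n=l_0+nL$ of that sublattice, $n=0,\dots,2M$. The outer teeth are at least $L'$ sites from the ends. The even number $L$ and the margin $L'$ are $O(\log Q)$ and are chosen in Lemma 3.

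The translate $\phi_n$ of $\phi$ to $l_n$, restricted to the array, is called *cell* $n$. With $\Phi$ the matrix of columns $\phi_n$, write

$$
q=\Phi u+y,\qquad \Phi^Ty=0,\qquad z_n=(\dot u_n+iu_n)e^{-it}/c .
$$

**The slow part.** The nominal value of $V$ is $-2\Delta_n/\phi(0)^2$ at site $l_n$ and zero elsewhere. The detunings $\Delta_n$ depend on $s=\varepsilon t$, and a prime denotes $d/ds$. It will be shown that, up to an $O(\varepsilon)$ change of variables,

$$
z_n'=f(z_n,\Delta_n)+iJ(z_{n-1}+z_{n+1})+\rho_n,\qquad f(z,\Delta)=-z+i(|z|^2-\Delta)z+\tfrac52 .\tag{3}
$$

Here $J=d\phi(0)\phi(L)/(2\varepsilon)$, the $\rho_n$ are small, and $z_{-1}=z_{2M+1}=0$.

At the idle detuning $\Delta=9/2$ an isolated cell has two stable states,

$$
z^1=2+i,\qquad z^0=\frac{5}{2+i(5+\sqrt{11})}.
$$

They represent "1" and "0", with $|z^1|^2=5$ and $|z^0|^2\approx0.34$. Cell $2j$ is a *memory cell* carrying the bit $b_j$. Odd cells are *couplers*.

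A *step* selects target bits, no two consecutive, and gives each target one instruction. *Erase* sets $b_j=0$. A *gate* $(w_-,w_+,\theta)$, with $0<j<M$, $w_\pm\in\{-1,0,1\}$ and $\theta\in\{\pm\frac12,\pm\frac32\}$, performs

$$
b_j\to1\quad\text{if }\ w_-b_{j-1}+w_+b_{j+1}>\theta,\qquad b_j\text{ unchanged otherwise}.\tag{4}
$$

Erasure followed by $(-1,0,-\frac12)$ is an inverter. A step is carried out in three stages, with times measured in $s$.

1. The left and right couplers of each gate target are moved to $-w_-K$ and $-w_+K$ respectively, or to $K^2$ if the weight is zero. Every other coupler is put at any of $\pm K,K^2$. A wait of at least $T$ follows.
2. Each target detuning is moved monotonically from $9/2$ to a working level, held there for at least $T$, and returned monotonically.
3. A further wait of at least $T$ follows.

The working level is 7 for erasure. For a gate it is

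$$
\Delta_g=\frac{13}{4}+\frac{J^2D\theta-\Gamma(w_-+w_+)}{K},\tag{5}
$$

where $D=\operatorname{Im}(z^1-z^0)>1$ and $\Gamma=J(\frac52+J-J\operatorname{Im}z^0)$. Throughout, $|\Delta_n|\le K^2$ and $|\Delta_n'|\le v\le1$. The timing conditions are one-sided: any slower ramp or longer wait is allowed.

**Theorem 1.** *Fix the masses, the springs and $\omega_d$ as above. There are positive constants $\delta_0\le0.1$, $K$, $v$, $T$, $\eta$ and $\varepsilon_0$ such that the following holds for every $\varepsilon<\varepsilon_0$, every number of cells, and every finite or infinite sequence of steps.*

*Suppose that $|\nu_l|\le\eta\varepsilon^{1/2}$, and that each $V_l$ has an error of size at most $\eta$ whose $t$-derivative is at most $\varepsilon$ in size. Suppose that initially $|y_l|,|\dot y_l|\le\eta\varepsilon^{1/2}$, $|z_n|\le5/2$, and*

$$
|z_{2j}-z^{b_j}|\le\delta_0\quad\text{for all }j.\tag{6}
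$$

*Then at the end of every step the solution of Eq. (1) satisfies (6) with the bits prescribed by the instructions. An array initially at rest satisfies (6) once all its bits have been erased.*

The proof starts from a single cell, $z'=f(z,\Delta)$. Its equilibria are

$$
z=\frac{5/2}{1+i\chi},\qquad \Delta=\chi+\frac{25}{4(1+\chi^2)},\qquad\chi\in\mathbb R.
$$

The Jacobian has trace $-2$ and determinant $(1+\chi^2)\,d\Delta/d\chi$. The determinant has the sign of $(\chi-2)(\chi^3+2\chi^2+6\chi-\frac12)$, and the cubic factor has one real root, which lies in $(0,1/12)$. Hence there is a stable low branch $z^0(\Delta)$ for $\Delta>\Delta_*=13/4$. There is also a stable high branch $z^1(\Delta)$ for $\Delta<\Delta_+$, where $25/4<\Delta_+<7$. A branch of saddles joins them.

All forward orbits are bounded. The divergence $-2$ excludes periodic orbits and closed loops of connecting orbits. By the Poincaré–Bendixson theorem, every orbit tends to an equilibrium.

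**Lemma 1.** *Let the branch $z^b(\Delta)$ be stable on a compact interval $I$, and let $\mathcal K$ be a compact subset of the basin of $z^b(\Delta_1)$, where $\Delta_1\in I$. For each $\delta>0$ there are $\gamma,T_1>0$ with the following property. If $z(0)\in\mathcal K$, $\Delta(s)\in I$, and*
$$|\Delta(0)-\Delta_1|,\quad|\Delta'|,\quad|z'-f(z,\Delta)|\ \le\gamma,$$
*then $|z-z^b(\Delta(s))|\le\delta$ for $s\ge T_1$.*

*Proof.* This is the standard slow tracking argument. Put $e=z-z^b(\Delta)$. The Lyapunov equation for the Jacobian gives a positive quadratic form $\mathcal L_\Delta(e)$, smooth in $\Delta$, with $\mathcal L'\le-|e|^2/2+C\gamma|e|$ for small $e$. A small sublevel set inside $|e|\le\delta$ is therefore invariant when $\gamma$ is small. The frozen flow carries all of $\mathcal K$ into its interior at a common time $T_1$. By continuous dependence, so does the perturbed flow. ∎

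The low branch ends at the fold $z_*=\frac12-i$. With $z=z_*+\xi+i\hat\xi$,

$$
\operatorname{Re}f(z,\Delta_*)=\xi^2-\xi\hat\xi+3\hat\xi^2-\hat\xi(\xi^2+\hat\xi^2),\qquad
\operatorname{Im}f(z,\Delta_*)=-\tfrac32\xi-2\hat\xi+O(\xi^2+\hat\xi^2).
$$

Put $\zeta=\hat\xi+\frac34\xi$. The quadratic part of $\operatorname{Re}f$ becomes $\frac{55}{16}\xi^2-\frac{11}2\xi\zeta+3\zeta^2$, whose eigenvalues lie in $(0.4,6)$. Near $z_*$, the equation $z'=f(z,\Delta_*)+p$ thus gives

$$
\tfrac13(\xi^2+\zeta^2)\le\xi'-\operatorname{Re}p\le7(\xi^2+\zeta^2),\qquad \zeta'=-2\zeta+O(\xi^2+\zeta^2+|p|).\tag{7}
$$

**Lemma 2.** *For all small $r>0$, the segment $\{\xi=r,\ |\zeta|\le r\}$ lies in the basin of $z^1(\Delta_*)$.*

*Proof.* Take $p=0$ and a small fixed $r_0$. By (7), orbits leave the wedge $|\zeta|\le\xi\le r_0$ only through $\xi=r_0$. Those starting at $\xi=r$ do leave, after a time that diverges as $r\to0$.

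Suppose the claim fails along a sequence $r\to0$. The corresponding exit points accumulate at a point outside the basin, since the basin is open. The backward orbit of this point stays in the wedge, so it tends to $z_*$ by (7). Its forward orbit must tend to the only other equilibrium, again $z_*$. This is a homoclinic loop, which is impossible. ∎

## 3. NOR operation

The NOR operation is erasure followed by the gate $(-1,-1,-\frac12)$. It is proved together with all the other gates.

**Proposition 1.** *There are $\delta_0\in(0,0.1]$ and $J_0>0$ such that for each $J_1\in(0,J_0]$ one can choose $K,v,T,\rho_0>0$ with the following property. Let Eq. (3) hold with $J_1\le|J|\le J_0$ and $|\rho_n|\le\rho_0$. Suppose a step starts with all $|z_n|\le3$ and each memory cell within $2\delta_0$ of its logic state. Then $|z_n|\le3$ throughout, and each memory cell ends within $\delta_0/2$ of its prescribed state. An erased cell may start anywhere in $|z|\le3$.*

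*Proof.* **Holding and erasing.** Take $7J_0<1/2$ and $\rho_0\le J_0$. Then $|z_n|'\le-3+\frac52+7J_0<0$ whenever a cell reaches modulus 3, so the bound persists. Each cell therefore feels a perturbation of at most $7J_0$.

Choose $\delta_0$ so that the closed $2\delta_0$-discs about $z^0$ and $z^1$ lie in their basins. Apply Lemma 1, with accuracy $\delta_0/2$, to these discs. Apply it also to the disc $|z|\le3$ with $\Delta_1=7$ and $I=[9/2,7]$. For small $J_0$ and $v$ and large $T$, idle cells keep their bits and erasure succeeds, whatever the other cells do.

For the gates, constants are chosen in the order $r,\delta_1,1/K,v,1/T$. Each is sufficiently small in terms of $J_1$ and its predecessors, and $\rho_0=K^{-2}$. The constants $C$ and those implied by $O(\cdot)$ are absolute.

**Couplers.** For a coupler $n$ at its set value, put
$$H=\tfrac52+iJ(z_{n-1}+z_{n+1}),\qquad e=z_n-\frac{H}{1+i\Delta_n}.$$
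The terms $-i\Delta_ne$ and $i|z_n|^2e$ do not change $|e|$, so

$$
|e|'\le-|e|+\frac CK\big(|z_n|^2+|z_{n-1}'|+|z_{n+1}'|\big)+K^{-2}.\tag{8}
$$

Memory detunings stay in $[3,7]$, so memory cells have bounded velocity. Thus $|z_n|\le C/K$ after a time $2\log K$, and this remains true until the step ends, even while targets switch.

Memory cells now feel perturbations of only $O(1/K)$. By Lemma 1 they come within $r$ of their equilibria during the first wait, and idle ones stay there. Their velocities are then $O(r)$. After a further time $2\log K$, Eq. (8) gives $|e|\le Cr/K$. A coupler of weight $w$ therefore satisfies

$$
iJz_n=-JwH/K+O(r/K)\tag{9}
$$

from the end of the first wait, for as long as both its neighbors have velocity $O(r)$.

**Approach to the fold.** A gate target holding "1" follows the high branch on $[3,9/2]$ by Lemma 1, and keeps its bit. For a target holding "0", define

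$$
\mathcal B=\{|\xi|\le r,\ |\zeta|\le r\},\qquad \Omega=\mathcal B\cap\{\xi\le-7\zeta^2\}.
$$

On the low branch, $\xi=-\frac25(\chi-2)+O((\chi-2)^2)$ and $\zeta=O(\chi-2)$. Hence $z^0(\Delta_*+\delta_1)$ is interior to $\Omega$. By Lemma 1 the target follows that branch with velocity $O(r)$, and it lies in $\Omega$ when $\Delta$ reaches $\Delta_*+\delta_1$.

While the target is in $\mathcal B$ and $\Delta_g\le\Delta\le\Delta_*+\delta_1$, its velocity is still $O(r)$, so (9) applies. Write its equation as $z'=f(z,\Delta_*)+p$, where

$$
p=-i(\Delta-\Delta_*)z+iJ(z_{2j-1}+z_{2j+1})+\rho_{2j}.
$$

Since $\operatorname{Im}z=-1+O(r)$, a coupler leading to an input bit $b$ contributes $w(J^2Db-\Gamma)/K+O(r/K)$ to $\operatorname{Re}p$. Put $\mu=\Delta-\Delta_g+1/K$. Then (5) gives

$$
\operatorname{Re}p=-(\Delta-\Delta_g)+\frac{J^2D}{K}\big(w_-b_{j-1}+w_+b_{j+1}-\theta\big)+O(r\mu),\qquad |p|\le C\mu.\tag{10}
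$$

Because $\mu\ll r^2$, Eq. (7) shows that the flow enters $\mathcal B$ across $\xi=-r$ and $|\zeta|=r$. The weighted sum in (10) differs from $\theta$ by at least $1/2$, which leaves two cases.

**Sum above threshold.** At $\Delta=\Delta_g$, Eqs. (7) and (10) give $\xi'\ge J_1^2/(4K)$ in $\mathcal B$. If $T>8rK/J_1^2$, the target reaches $\xi=r$ before the hold ends, possibly already during the ramp. By Lemma 2, Lemma 1 applies from that moment with $\Delta_1=\Delta_*$ and $I=[3,9/2]$. Its tolerance $\gamma$ was fixed by $r$, before $\delta_1$ and $K$ were chosen. The target ends within $\delta_0/2$ of $z^1$.

**Sum below threshold.** Now $\operatorname{Re}p\le-J_1^2\mu/4$. On the parabola $\xi=-7\zeta^2$ one has $|\xi|\le|\zeta|$, so

$$
(\xi+7\zeta^2)'\le(14-28+Cr)\zeta^2+\operatorname{Re}p+Cr|p|<0.
$$

The target therefore stays in $\Omega$, however long the hold lasts, until $\Delta$ returns to $\Delta_*+\delta_1$.

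The same inequalities, with $p=-i\delta_1z$, make $\Omega$ invariant for an isolated cell at that detuning. The other two equilibria have $|\chi|<2$, hence $\xi>0$, and lie outside $\Omega$. So $\Omega$ is a compact subset of the basin of the low state. Lemma 1, with $I=[\Delta_*+\delta_1,9/2]$, returns the target to within $\delta_0/2$ of $z^0$.

No constant in the argument depends on the number of cells or targets. ∎

**Table 1.** Gates applied to an erased target, with inputs $b_{j-1},b_{j+1}$.

| Operation | $(w_-,w_+,\theta)$ | Outputs for 00, 01, 10, 11 |
|---|---|---|
| inverter | $(-1,0,-\frac12)$ | 1, 1, 0, 0 |
| copy | $(1,0,\frac12)$ | 0, 0, 1, 1 |
| NOR | $(-1,-1,-\frac12)$ | 1, 0, 0, 0 |
| NAND | $(-1,-1,-\frac32)$ | 1, 1, 1, 0 |
| OR | $(1,1,\frac12)$ | 0, 1, 1, 1 |
| AND | $(1,1,\frac32)$ | 0, 0, 0, 1 |
| inhibition | $(1,-1,\frac12)$ | 0, 0, 1, 0 |
| implication | $(-1,1,-\frac12)$ | 1, 1, 0, 1 |
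| write "1" | $(0,0,-\frac12)$ | 1, 1, 1, 1 |

## 4. Other operations

Table 1, its mirror images and erasure give 14 of the 16 functions of two inputs. By (4), successive gates on one target combine by OR. Thus inhibition followed by its mirror image gives EXOR ($\oplus$), and AND followed by NOR gives EXOR-NOT. A *round* of at most three steps can therefore overwrite any set of nonconsecutive interior bits with arbitrary functions of their neighbors.

For duplication and swapping, store data in alternate memory cells and use the others as scratch space. Let $b_j=X$ and $b_{j+2}=Y$. One round produces

$$
(b_{j-1},\dots,b_{j+3})=(X,\ X,\ X\oplus Y,\ Y,\ Y).
$$

The two neighbors of either data cell now determine both $X$ and $Y$. A second round can therefore replace $(X,Y)$ by any function of the pair, including $(X,X)$ and $(Y,X)$. This is the familiar EXOR crossover [16]. The signals cross without any collision of vibrations. Any collection of disjoint adjacent pairs can be processed in four rounds, by treating alternate pairs together.

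**Corollary 1.** *Consider a circuit with $n$ inputs and $\ell$ layers. Each layer has at most $n$ two-input gates, wired arbitrarily to the preceding layer. Under the conditions of Theorem 1, Eq. (1) evaluates it with $O(n\log Q)$ cantilevers in $O(n\ell)$ steps. Each step can be completed in a time $O(\tau)$.*

*Proof.* Use $2n$ data bits. Odd-even transposition sorting realizes any permutation of $k$ objects in $k$ layers of disjoint adjacent swaps [17]. For each circuit layer, first permute the data so that a value needed $k$ times is followed by $k-1$ unneeded bits. Copy it into those positions, permute the copies into input pairs, and apply the gates. Each of these stages takes $O(n)$ steps. ∎

The cells need not be addressed individually.

**Corollary 2.** *Six time-periodic control signals, repeated along an array of any length, run the cellular automaton Rule 110 with at most twelve steps per generation.*

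*Proof.* The rule is $X_k\to(X_k\oplus X_{k+1})\vee(X_k\wedge\overline{X_{k-1}})$. Store $X_k$ in $b_{3k}$, and leave the two end cells idle as boundary values. Perform these four rounds in order, for all $k$ together:

$$
\begin{aligned}
b_{3k+2}&\leftarrow b_{3k+3},\\
b_{3k+1}&\leftarrow b_{3k}\oplus b_{3k+2},\\
b_{3k+2}&\leftarrow b_{3k+1}\wedge b_{3k+3},\\
b_{3k}&\leftarrow b_{3k-1}\vee b_{3k+1}.
\end{aligned}
$$

After the third round, $b_{3k+1}=X_k\oplus X_{k+1}$ and $b_{3k-1}=X_k\wedge\overline{X_{k-1}}$. The fourth therefore applies the rule. The controls repeat every three memory cells and three couplers. ∎

Rule 110 can simulate any Turing machine [18]. Any finite run of that simulation is reproduced by a long enough array, with no increase in $Q$ or in control precision.

## 5. Large arrays

It remains to derive Eq. (3). Envelope equations have been justified for weakly coupled Klein–Gordon chains [14, 15]. Here the springs may be strong, and the error must be small at every site, for all time, uniformly in $N$. The main task is to show that vibration in the extended band modes cannot accumulate.

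In this section $K$ is fixed. Constants $C$ are independent of $\varepsilon,\eta,N,t$ and the program, and $o(1)$ refers to $\varepsilon\to0$ with the same uniformity. For vectors, $|\cdot|$ is the Euclidean norm.

Call a matrix *local* if its absolute row and column sums, weighted by $e^{\kappa\cdot\text{distance}}$, are at most $C$. Here $\kappa>0$ is small and fixed, and cell $n$ is placed at $l_n$. Local matrices are bounded on $\ell^2$ and $\ell^\infty$, and their products are local.

**Lemma 3.** *There is $J_1\in(0,J_0]$ such that, for all small $\varepsilon$, one can choose $L,L'=O(\log(1/\varepsilon))$ with $L\to\infty$, $J_1\le|J|\le J_0$, and the following properties.*

*(a) $S=\Phi^T\Phi=I+o(1)$, and $\Phi$, $S^{-1}$ and $P=I-\Phi S^{-1}\Phi^T$ are local.*

*(b) $A\Phi=\Phi+\varepsilon E$, where $E$ has bounded absolute row and column sums, and*
$$(E^T\Phi u)_n=2J(u_{n-1}+u_{n+1})+o(1)\|u\|_\infty.$$

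*(c) If $y=Py$, then $\omega_b^2|y|^2\le y\cdot Ay\le\omega_1^2|y|^2$, where $\omega_1^2=(1+\omega_m^2)/2<1$.*

*Proof.* In terms of the $2\times2$ Bloch matrix $\hat A(\lambda)$ of $A_0$,

$$
\sum_kg(2k)\lambda^k=\frac{1-\hat A_{22}(\lambda)}{\det(1-\hat A(\lambda))}.
$$

The numerator is a Laurent polynomial of degree at most $R/2$. The denominator has degree exactly $R$, with extreme coefficients $\pm(k_{2I}^{(R)})^2/(m_1m_2)$. Hence the sequence $\phi(2k)$, $k\ge0$, obeys a linear recurrence of order $2R$ that can be solved in either direction. Solving backward gives

$$
|\phi(2k)|\le C_1\max_{1\le j\le2R}|\phi(2k+2j)|,\qquad C_1\ge1.
$$

Since $\phi(0)\neq0$, the sequence is not eventually zero.

Set $J_1=J_0/C_1$, and let $L$ be the largest even number with $d|\phi(0)\phi(L)|\ge2\varepsilon J_1$. Then $J_1\le|J|\le J_0$, $L\to\infty$ and $L=O(\log(1/\varepsilon))$.

The decaying solutions of the recurrence form a finite-dimensional space on which the shift has spectral radius below one. Since all terms from $\phi(L)$ onward are $O(\varepsilon)$, it follows that $|\phi(L+2k)|\le C\varepsilon\vartheta^k$ for some fixed $\vartheta<1$. Hence $\sum_{k\ge2}|\phi(kL)|=o(\varepsilon)$.

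Choose $L'$ so that truncating the $\phi_n$ at the ends causes errors $O(\varepsilon^2)$ in row and column sums. Apart from these errors,

$$
(A-1)\phi_n=d\sum_{k\ne n}\phi((k-n)L)\,e_{l_k}.
$$

This proves (b). Exponential decay and $L\to\infty$ make $S-I$ small in the weighted sums, so a Neumann series proves (a).

For (c), the lower bound holds because $d>0$. Given $y=Py\neq0$, a dimension count supplies a nonzero vector $\Phi u+\hat y$, with $\hat y$ a multiple of $y$, that vanishes at every tooth. Its Rayleigh quotient is at most $\omega_m^2$. By (b),

$$
|\Phi u|^2+\hat y\cdot A\hat y\le(\omega_m^2+C\varepsilon)\big(|\Phi u|^2+|\hat y|^2\big).
$$

Since $\omega_m<1$, this forces $\hat y\ne0$ and $y\cdot Ay\le(\omega_m^2+C\varepsilon)|y|^2$. ∎

**Lemma 4.** *Assume the error bounds of Theorem 1, its initial bounds on $y,\dot y$ and $|z_n|$, and $|\Delta_n|\le K^2$, $|\Delta_n'|\le1$. For small $\eta$ and $\varepsilon$, and all $t\ge0$,*
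$$\|y\|_\infty\le C(\eta+\varepsilon^{1/2}).$$
*Moreover, there is $\tilde z=z+O(\varepsilon)$ that solves Eq. (3) with $|\rho_n|\le\rho_0$.*

*Proof.* Work on the maximal interval on which $\|z\|_\infty\le4$ and $\|y\|_\infty\le\delta$. The number $\delta\le1$ is fixed below. Until then, constants that depend on it are written $C_\delta$.

**The cells.** Apply $S^{-1}\Phi^T$ to (2). Within $L/2$ sites of $l_n$ one has $\Phi u=u_n\phi_n+o(1)$, and the tail of $\phi_n$ outside that range has absolute sum $o(1)$. Lemma 3 therefore gives

$$
\ddot u_n+u_n=-\varepsilon\big[2\dot u_n+2J(u_{n-1}+u_{n+1})-2\Delta_nu_n+\beta u_n^3-5c\cos t+O(\eta+\|y\|_\infty)+o(1)\big].
$$

Now $\dot z_n=(\ddot u_n+u_n)e^{-it}/c$, so $\|\dot z\|_\infty\le C\varepsilon$. Substitute $u_n=c\operatorname{Im}(z_ne^{it})$ and $\dot u_n=c\operatorname{Re}(z_ne^{it})$. The explicit nonoscillating terms are $\varepsilon$ times those of (3). The oscillating ones have the form $\varepsilon e^{ikt}p_k$, with $k=2,-2,-4$ and $p_k$ polynomial in $z,\bar z,\Delta$.

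Since $\dot p_k=O(\varepsilon)$, the variable $\tilde z=z-\varepsilon\sum_ke^{ikt}p_k/(ik)$ solves (3) with

$$
|\rho_n|\le C(\eta+\|y\|_\infty)+o(1).\tag{11}
$$

**The band modes.** Put $B=PAP+\omega_1^2(I-P)$, so that $\omega_b^2\le B\le\omega_1^2$. Fix any site $l_*$, and define
$$\Lambda=\operatorname{diag}\big(e^{-\delta\varepsilon|l-l_*|}\big),\qquad Y=\Lambda y.$$
For a local matrix $\mathcal M$, the Schur test gives $\|\Lambda\mathcal M\Lambda^{-1}-\mathcal M\|\le C\delta\varepsilon$. Also $|\Lambda x|\le C_\delta\varepsilon^{-1/2}\|x\|_\infty$ for any $x$.

Applying $\Lambda P$ to (2) gives

$$
\ddot Y+2\varepsilon\dot Y+BY=-\varepsilon(h+WY+R_0),
$$

where

$$
h=\Lambda P\big[Eu+V\Phi u+G(\Phi u)-F\cos t\big],\qquad W=P\big[V+\nabla G(\Phi u)\big]P .
$$

The remainder $R_0$ collects the commutators with $\Lambda$, the terms nonlinear in $y$, and the force error. It satisfies $|R_0|\le C\delta|Y|+C_\delta\eta$.

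Expressing $u$ through $z$ gives $h=\sum_{k=\pm1,\pm3}h_ke^{ikt}$ and $W=\sum_{k=0,\pm2}W_ke^{ikt}$. The $W_k$ are symmetric, and

$$
|h_k|\le C_\delta\varepsilon^{-1/2},\quad|\dot h_k|\le C_\delta\varepsilon^{1/2},\quad\|W_k\|\le C,\quad\|\dot W_k\|\le C\varepsilon .
$$

The free motion of $(B^{1/2}Y,\dot Y)$ has the generator

$$
\mathcal A=\begin{pmatrix}0&B^{1/2}\\-B^{1/2}&0\end{pmatrix},\qquad\|\mathcal A\|\le\omega_1<1 .
$$

Thus $ik-\mathcal A$ has a bounded inverse for $k=\pm1,\pm3$. Remove the direct forcing by setting

$$
X=(B^{1/2}Y_1,Y_2):=(B^{1/2}Y,\dot Y)+\varepsilon\sum_ke^{ikt}(ik-\mathcal A)^{-1}(0,h_k).
$$

The added term is real and has norm at most $C_\delta\varepsilon^{1/2}$. The new variables obey

$$
\dot Y_1=Y_2+\varepsilon R_1,\qquad\dot Y_2=-BY_1-2\varepsilon Y_2-\varepsilon WY_1+\varepsilon R_2,
$$

with $|R_1|+|R_2|\le C\delta|X|+C_\delta(\eta+\varepsilon^{1/2})$.

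The parametric forcing is also nonresonant. The map $Z\mapsto\mathcal A^TZ+Z\mathcal A$ has norm at most $2\omega_1<2$. For $k=\pm2$, a Neumann series therefore gives matrices $Z_k$ with $\|Z_k\|\le C$, $\|\dot Z_k\|\le C\varepsilon$, and

$$
X\cdot(ikZ_k+\mathcal A^TZ_k+Z_k\mathcal A)X=Y_2\cdot W_kY_1\quad\text{for all }X.
$$

Define the real modified energy

$$
\mathcal E=\tfrac12|X|^2+\varepsilon Y_1\cdot Y_2+\tfrac\varepsilon2Y_1\cdot W_0Y_1+\varepsilon\sum_{k=\pm2}e^{ikt}X\cdot Z_kX=\big(\tfrac12+O(\varepsilon)\big)|X|^2 .
$$

To first order in $\varepsilon$, and apart from $R_1$ and $R_2$, the derivative of the first term is $-2\varepsilon|Y_2|^2-\varepsilon Y_2\cdot WY_1$. That of the second is $\varepsilon(|Y_2|^2-Y_1\cdot BY_1)$. The last two together give $\varepsilon Y_2\cdot WY_1$. Hence

$$
\dot{\mathcal E}\le-\varepsilon|X|^2+C\varepsilon^2|X|^2+C\varepsilon|X|\big(|R_1|+|R_2|\big).
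$$

Fix $\delta$ so small that the term $C\delta\varepsilon|X|^2$ is at most $\varepsilon|X|^2/8$. For small $\varepsilon$,

$$
\dot{\mathcal E}\le-\varepsilon\mathcal E+C\varepsilon(\eta+\varepsilon^{1/2})^2 .
$$

Initially $\mathcal E\le C(\eta+\varepsilon^{1/2})^2$, so a bound of this form holds throughout the interval. Since $l_*$ was arbitrary, $\|y\|_\infty+\|\dot y\|_\infty\le C(\eta+\varepsilon^{1/2})$.

For small $\eta$ and $\varepsilon$ this is below $\delta$, and (11) is below $\rho_0$. The first estimate in the proof of Proposition 1 then gives $\|\tilde z\|_\infty\le3$, so $\|z\|_\infty<4$. Neither bound defining the interval can be reached, and the interval is $[0,\infty)$. ∎

*Proof of Theorem 1.* Take $\delta_0,J_0$ from Proposition 1 and $J_1$ from Lemma 3. Then take $K,v,T,\rho_0$ from Proposition 1, and finally $\eta,\varepsilon_0$ from Lemma 4, with $\|\tilde z-z\|_\infty\le\delta_0/2$. The conclusion of Proposition 1 for one step implies its hypothesis for the next. Induction applied to $\tilde z$ gives (6) after every step. Holding and erasing do not depend on the other cells, which covers the start from rest. ∎

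## 6. Discussion

**Both signs of coupling are needed.** NOR is complete when wires can be laid freely, but NOR between neighbors on a line is not. Suppose only the weights $0$ and $-1$ are allowed in (4), and complement every odd-numbered bit. Every step is then nondecreasing in all the new variables, and so is every program. The EXOR of two stored bits cannot be formed. Moving a coupler to the other side of the driver frequency removes this obstruction.

**A narrow optic band needs no comb.** In Theorem 1 the vibrations are pinned to a periodic comb. In the following case they are ILMs of the perfect two-element lattice.

**Corollary 3.** *Fix $0<\lambda<1$ and $0<J\le J_0$. Take $R=1$ and an array that begins and ends with a long cantilever. Let $A$ have diagonal entries $\lambda$ on long sites and $1-4\varepsilon J$ on short sites, and off-diagonal entries $-\sigma$, where $\sigma^2=2\varepsilon J(1-\lambda)$. Then Theorem 1 holds with every short cantilever as a cell. Between steps the bits can be stored indefinitely in a perfect two-element array.*

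*Proof.* Take $\phi_n=e_{l_n}-\sigma(e_{l_n-1}+e_{l_n+1})/(1-\lambda)$. Direct multiplication gives
$$(A-1)\phi_n=2\varepsilon J(e_{l_{n-1}}+e_{l_{n+1}}),$$
with absent cells omitted. Also $S=I+O(\varepsilon)$. Vectors vanishing on the short sites have Rayleigh quotient $\lambda$. So (a)–(c) of Lemma 3 hold with $\omega_b^2=\lambda/2$ and $\omega_1^2=(1+\lambda)/2$. The proof of Lemma 4 applies with $\phi$ replaced by its limit $e_0$.

Between steps, erase the couplers at $\Delta=7$ and return them to $9/2$. This does not affect the memory. All short cantilevers then have the same nominal stiffness, which may be taken as the undisturbed value. ∎

**Thermal errors are exponentially rare.**

**Corollary 4.** *In Theorem 1, replace the force errors by independent Langevin forces at temperature $\Theta$. Read a bit as "1" when $|z_{2j}|>3/2$ at the end of a step. The probability of any wrong bit by time $t$ is at most $CN(1+t)e^{-U/k_B\Theta}$, where $C,U>0$ do not depend on $N$, $t$, $\Theta$ or the program.*

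*Proof.* Let $\psi$ be the response of $\ddot\psi+2\varepsilon\dot\psi+A\psi$ to these forces, starting from rest. Its covariance is bounded by the equilibrium covariance. Thus $\psi_l$ and $\dot\psi_l$ are centered Gaussian variables of variance at most $Ck_B\Theta$, where $C$ may now depend on $\varepsilon$.

The difference $q-\psi$ solves (2) with a force error $O(\|\psi\|_\infty)$ for as long as it obeys the bounds in Lemma 4. Theorem 1 therefore applies to it until $\|\psi\|_\infty$ first reaches a fixed small level.

On a unit time interval, $\max\psi_l^2\le\int(2\psi_l^2+\dot\psi_l^2)\,dt$. By Jensen's and Markov's inequalities, the probability of reaching that level in the interval is at most $Ce^{-U/k_B\Theta}$. The same bound controls $\dot\psi_l$ at a reading time. Summing over sites, intervals and readings proves the claim. ∎

**Limitations.** The threshold on $Q$ and the tolerances are shown to exist but have not been evaluated. The masses and springs of Ref. [1] are covered, but no claim is made for its particular damping time and driver amplitude. The steps are adiabatic and may last many damping times, so speed has been traded for reliability. For strongly coupled arrays the comb stays on during storage. No simulations or experiments are reported.

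## 7. Summary

Slow changes of onsite stiffness make a uniformly driven cantilever array of high $Q$ perform every two-input logic operation, as well as duplication and swapping. Each gate is decided at a fold, and detuned couplers set the signs of its inputs. Logic levels are restored at every step, while vibration in the band modes stays small for all time. Circuits of any size and depth therefore run in a single one-dimensional array with fixed tolerances, which answers the large-array question of Ref. [1] in this regime.

## References

1. M. Sato, N. Fujita and A. J. Sievers, *Logic operations demonstrated with localized vibrations in a micromechanical cantilever array*, arXiv:1001.4286.
2. M. Sato, B. E. Hubbard and A. J. Sievers, *Nonlinear energy localization and its manipulation in micromechanical oscillator arrays*, Rev. Mod. Phys. **78** (2006), 137.
3. M. Sato et al., *Dynamics of impurity attraction and repulsion of an intrinsic localized mode in a driven 1-D cantilever array*, Chaos **25** (2015), 013103.
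4. M. Sato et al., *Analysis of ILM logic operations via van der Pol phase planes*, IUTAM Symposium on 50 Years of Chaos, Kyoto, 2011.
5. X. Jin et al., *Cascading of nanomechanical resonator logic*, arXiv:2212.02673.
6. M. Serra-Garcia, *Turing complete mechanical processor via automated nonlinear system design*, arXiv:1906.05846.
7. X. Guo et al., *Programming nanomechanical computation with light*, arXiv:2605.26319.
8. E. D. G. U, R. D. Jara Jr. and J. G. Cosme, *Universal logic gates for coupled period-doubling systems*, arXiv:2605.19477.
9. J. Li and T. C. H. Liew, *Cellular automata in photonic cavity arrays*, Opt. Express **24** (2016), 24930; R. Banerjee and T. C. H. Liew, *Artificial life in an exciton-polariton lattice*, arXiv:1812.00658.
10. G. H. Y. Li and A. Marandi, *Turing-completeness and undecidability in coupled nonlinear optical resonators*, arXiv:2501.06966.
11. R. S. MacKay and S. Aubry, *Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators*, Nonlinearity **7** (1994), 1623.
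12. I. Siddiqi et al., *RF-driven Josephson bifurcation amplifier for quantum measurement*, Phys. Rev. Lett. **93** (2004), 207002.
13. F. Yan et al., *Tunable coupling scheme for implementing high-fidelity two-qubit gates*, Phys. Rev. Applied **10** (2018), 054062.
14. D. Pelinovsky, T. Penati and S. Paleari, *Approximation of small-amplitude weakly coupled oscillators with discrete nonlinear Schrödinger equations*, arXiv:1509.06389.
15. Y. Muda et al., *Reduction of damped, driven Klein–Gordon equations into a discrete nonlinear Schrödinger equation: justification and numerical comparisons*, arXiv:1911.01631.
16. W. F. McColl, *Planar crossovers*, IEEE Trans. Comput. **C-30** (1981), 223.
17. D. E. Knuth, *The Art of Computer Programming*, Vol. 3, Addison-Wesley, §5.3.4.
18. M. Cook, *Universality in elementary cellular automata*, Complex Systems **15** (2004), 1.
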